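\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
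\newcommand{\st}{\mathrm{st}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Ap}{A\langle p^\infty\rangle}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\longrightarrow}

\title[Kernel and image of the conjugate uniformization]{The kernel and image of the conjugate uniformization of abeloid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abeloid variety over a $p$-adic field $K$ with perfect residue field $k$. We determine the kernel and the image of the conjugate uniformization of $A$, with no hypothesis on $k$, on the reduction of $A$, or on its Tate module $T$. The uniformization lifts to an injection of the $p$-adic completion of $A(K)$ into the Galois invariants of $(T\otimes C)/T$, taken modulo those of $T\otimes C$. The cokernel is torsion-free, and we compute it, after inverting $p$, from the Weil--Ch\^atelet group and the $p$-adic Tate module of the special fiber. It vanishes when $k$ is finite, so that the rigidification condition of Nguyen-Dang--Shen--Zhao is then automatic. It does not vanish in general. We also answer a question of these authors on semi-stable Kummer extensions, and we decide when Fontaine's decomposition of $A(C)$ exists.
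\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Fix a prime $p$ and a $p$-adic field $K$, by which we mean a complete discretely valued extension of $\Q_p$ whose residue field $k$ is perfect, but possibly infinite. Let $A$ be an abeloid variety over $K$, that is, a proper smooth connected rigid analytic group. The purpose of this paper is to say exactly which points of $A$ the conjugate uniformization identifies, and which points of its target it reaches.

\subsection{Background and motivation}
A complex torus is the quotient of $H_1(A,\mathbb C)$ by $H_1(A,\Z)+\Fil^0$. A $p$-adic counterpart was found by Iovita--Morrow--Zaharescu \cite{IMZ22} for abelian varieties with good reduction, using Fontaine's integral. Howe--Morrow--Wear \cite{HMW24} named it the conjugate uniformization and extended it to $p$-divisible groups and formal semi-abelian schemes. Nguyen-Dang \cite{ND24} treated semi-stable abelian varieties. The most general result for abeloid varieties is due to Nguyen-Dang--Shen--Zhao \cite{NSZ26}, and rests on the $p$-divisible rigid analytic groups of Fargues \cite{Far19} and Gerth \cite{Ger26}. We recall it.

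Put $C=\wh{\ov K}$, $T=T_p(A)$ and $V=T[1/p]$. The Hodge--Tate decomposition reads
\[
T\otimes C=\bigl(\Lie(A)\otimes_KC(1)\bigr)\oplus(\omega\otimes_KC),\qquad \omega=(T\otimes C)^{\Gamma_K}.
\]
Let $s$ be the projection to the first summand, and put $T^\et=T\cap\ker s$. On the open subgroup $\Ap\subset A$ of topologically $p$-torsion points there is an integration map
\[
I_A:\Ap(K)\lra Q_A:=\bigl(\Lie(A)\otimes_KC(1)\bigr)/s(T).
\]
Theorem 1.4 of \cite{NSZ26} has three parts.
\begin{enumerate}
\item If $k$ is finite, then $A(C)$ is the direct sum of $\Ap(C)$ and the prime-to-$p$ torsion. This extends $I_A$ to $A(K)$.
\item The image of $I_A$ lies in the de Rham locus $Q_A^{\Gamma_K,\dR}$. The kernel consists of the points that become $p$-divisible modulo the maximal \'etale subgroup $A^\et\subset\Ap$, whose Tate module is $T^\et$.
\item If $T^\et=0$, a point $y$ of the de Rham locus is in the image if and only if the attached extension $G_y$ of $\Q_p/\Z_p$ by $\Ap$ admits a rigidification.
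\end{enumerate}
A rigidified extension is the same thing as a point of $\Ap(K)$ \cite[Proposition 5.21]{NSZ26}. So (3) leaves open how large the image is, and in particular whether it is the whole de Rham locus. Moreover, for infinite $k$ the theorem says nothing about the points of $A(K)$ outside $\Ap$. We settle both matters, and we remove the hypothesis $T^\et=0$.

\subsection{Conjugate uniformization of abeloid varieties}
We keep both Hodge--Tate summands, and take as target
\[
P_A(K):=\bigl((T\otimes C)/T\bigr)^{\Gamma_K}\big/\,\text{image of }\omega .
\]
No period ring other than $C$ enters this definition. The connecting map identifies $P_A(K)$ with the Bloch--Kato group $H^1_g(K,T)$, and $s$ maps $P_A(K)$ onto the de Rham locus, bijectively if $T^\et=0$. Given $x\in A(K)$, choose a compatible system $\wt x$ of $p$-power roots of $x$. We shall see that the equations
\[
\sigma v-v=\sigma\wt x-\wt x\qquad(\sigma\in\Gamma_K)
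\]
have a solution $v\in T\otimes C$. Its class $u_A(x)\in P_A(K)$ is well defined, and $s\circ u_A=I_A$ on $\Ap(K)$.

The behavior of $u_A$ is governed by an abelian variety $A_0$ over $k$. If $A$ is semi-stable, $A_0$ is the abelian part of the special fiber of its formal N\'eron model. In general it is obtained by descent, see \S\ref{ss:special}. We write $V_pA_0$ for the rational Tate module of $A_0(\ov k)$, whose dimension is the $p$-rank of $A_0$, and we set
\[
E_A:=\Hom_{\Gamma_k}(V_pA_0^\vee,\Q_p).
\]
Our main result is the following.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro-main}
Let $A$ be any abeloid variety over any $p$-adic field $K$.
\begin{enumerate}
\item The map $u_A$ extends to an injection $\wh{A(K)}\hookrightarrow P_A(K)$ of the $p$-adic completion of $A(K)$. Its cokernel $\Delta_A$ is torsion-free, and there is an exact sequence
\[
0\lra V_pH^1(k,A_0)\lra\Delta_A[1/p]\lra E_A\lra0 .
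\]
\item On $\Ap(K)$, the map $u_A$ has kernel $(V_pA_0)^{\Gamma_k}/T^{\Gamma_K}$ and image $H^1_e(K,T)$. Its cokernel is torsion-free, and after inverting $p$ it is an extension of $E_A$ by $H^1(k,V_pA_0)$.
\item The inertia invariants $V^\ur$ of $V$ embed in $V_pA_0$; let $U^{\mathrm c}$ be the quotient. The kernel of $I_A$ on $\Ap(K)$ has torsion subgroup $A^\et(K)$, and after inverting $p$ it is $(U^{\mathrm c})^{\Gamma_k}$. After inverting $p$, the quotient of the de Rham locus by $I_A(\Ap(K))$ is an extension of $E_A$ by $H^1(k,U^{\mathrm c})$.
\end{enumerate}
\end{theorem}

Since $\Delta_A$ is torsion-free, inverting $p$ loses no information about the image. Concretely, a class $\xi\in H^1_f(K,T)$ has a reduction $\rho(\xi)\in H^1(k,V_pA_0)$. The image of $\wh{A(K)}$ consists of the classes in $H^1_f(K,T)$ whose reduction lies in $\wh{A_0(k)}[1/p]$.

One would like the image to be the whole de Rham locus. The theorem gives a necessary and sufficient condition for this, which we evaluate for the usual residue fields.

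\begin{corollary}[Corollaries \ref{cor:bijective} and \ref{cor:failure}]\label{cor:intro}
\hfill
\begin{enumerate}
\item Suppose that $k$ is finite, or that $A_0$ has $p$-rank zero. Then
\[
u_A:\Ap(K)\xrightarrow{\ \sim\ }P_A(K).
\]
Hence $I_A$ maps $\Ap(K)$ onto the de Rham locus with finite kernel $A^\et(K)$, and every $G_y$ admits a rigidification.
\item Suppose that $k$ is algebraically closed, or is the perfect closure of an infinite finitely generated field. Then $\Delta_A=0$ if and only if $A_0$ has $p$-rank zero.
\end{enumerate}
\end{corollary}

For finite $k$, let $\mathscr V\subset T\otimes C$ be the group of vectors that are fixed modulo $T$ by some open subgroup of $\Gamma_K$. Passing to the limit over finite extensions of $K$ in (1) gives an exact sequence of the same shape as the complex one:
\begin{equation}\label{eq:complex}
0\lra T\oplus(\omega\otimes_K\ov K)\lra\mathscr V\lra\Ap(\ov K)\lra0 .
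\end{equation}
For general $k$ the appearance of $A_0(k)$ cannot be avoided. In Example \ref{ex:two} two elliptic curves have the same Tate module, but their groups of $K$-points have different images.

For abelian varieties over a finite extension of $\Q_p$, Bloch--Kato \cite[Example 3.11]{BK90} showed that the Kummer image equals $H^1_e=H^1_f=H^1_g$. In that case Corollary \ref{cor:intro}(1) is a reformulation of their result, once one knows that $H^1_g$ is the kernel of the map to $H^1(K,V\otimes C)$ underlying Kato's dual exponential \cite{Kat93}. Their proof uses Tate duality, which is not available for infinite $k$, and the equalities then fail. For good reduction and $T^\et=0$, the main theorem of \cite{HMW24} describes the image of $\Ap(K)$ by a crystalline condition and a splitting condition over $k$. Our map $\rho$ generalizes the latter.

\subsection{Dualizable $p$-divisible rigid analytic groups}
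Parts (2) and (3) of Theorem \ref{thm:intro-main} come from a statement about a dualizable $p$-divisible rigid analytic group $G$. Let $\wt G=\varprojlim_{[p]}G$ be its universal cover, $G^D$ its dual, and $\kappa:G(K)\to H^1(K,T_p(G))$ its Kummer map. Let $\breve K$ be the completed maximal unramified extension of $K$.

\begin{theorem}[Theorems \ref{thm:kummer}, \ref{thm:dR} and \ref{thm:local}]\label{thm:intro-local}
\hfill
\begin{enumerate}
\item The image of $\kappa$ is $H^1_e(K,T_p(G))$. In particular, if $G$ has semi-stable reduction, then so does the Kummer extension $G_x$ of every $x\in G(K)$.
\item The groups $G_x$ are all dualizable if and only if $G$ is de Rham.
\item If $G$ is de Rham, the cokernel of $\kappa:G(K)\to H^1_g(K,T_p(G))$ is torsion-free. After inverting $p$ it is an extension of $\Hom_{\Gamma_k}(\wt{G^D}(\breve K),\Q_p)$ by $H^1(k,\wt G(\breve K))$.
\end{enumerate}
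\end{theorem}

Part (1) answers the question in the footnote to \cite[Definition 5.27]{NSZ26}: one always has $G(K)_\st=G(K)$. Its proof adapts the description of points by periods in \cite[Example 3.10]{BK90} and \cite{Fon03}. Part (2) shows that the de Rham groups are exactly those for which our lift of the integration map exists. It also corrects an assertion of \cite{NSZ26}, see Remark \ref{rem:correction}. Part (3) applies to the group attached to any rigid analytic $1$-motive, which is de Rham by \cite[Theorem 4.23]{NSZ26}.

\subsection{The Fontaine decomposition}
Finally we determine the range of validity of part (1) of \cite[Theorem 1.4]{NSZ26}, which goes back to \cite[\S1.1]{Fon03}. Let $L/K$ be a finite Galois extension over which $A$ has a split Raynaud uniformization. Let $B$ be the abelian part of the reduction of $A_L$, defined over the residue field $k_L$.

\begin{theorem}[Theorem \ref{thm:fontaine}]
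Assume $A\neq0$.
\begin{enumerate}
\item The prime-to-$p$ torsion is a complement to $\Ap(C)$ in $A(C)$ if and only if $k$ is algebraic over $\F_p$.
\item A $\Gamma_K$-stable complement exists if and only if the Kummer map $B(k')\to H^1(k',V_pB)$ is zero for every finite extension $k'/k_L$.
\end{enumerate}
\end{theorem}

\subsection{Organization of paper}
Section \ref{sec:BK} compares the Bloch--Kato groups over an arbitrary perfect residue field. Section \ref{sec:local} treats dualizable groups and proves Theorem \ref{thm:intro-local}. Section \ref{sec:abeloid} proves Theorem \ref{thm:intro-main} and its corollary, and gives examples. Section \ref{sec:fontaine} deals with the Fontaine decomposition.

\subsection{Notation and conventions}
\begin{itemize}
\item We write $\Gamma_K$ and $\Gamma_k$ for the absolute Galois groups, and identify $\Gamma_{\breve K}$ with the inertia group of $K$. We put $K_0=W(k)[1/p]$ and $\breve K_0=W(\ov k)[1/p]$. Cohomology is continuous, and $\Q_p(1)$ has Hodge--Tate weight $1$.
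\item For an abelian group $M$ we put $\wh M=\varprojlim M/p^nM$, $T_pM=\varprojlim M[p^n]$ and $V_pM=(T_pM)[1/p]$. For an abelian variety $B$ over $k$, $T_pB$ means $T_p(B(\ov k))$, and $H^1(k,B)$ is the Weil--Ch\^atelet group.
\item Fontaine's rings are $\bB_\cris$, $\bB_\st$, $\bB_\dR$ and $\bB_e=\bB_\cris^{\varphi=1}$. The sequence $0\to\Q_p\to\bB_e\to\bB_\dR/\bB_\dR^+\to0$ is exact. The map $z\mapsto\log[z]$ identifies $\varprojlim_{[p]}(1+\mathfrak m_C)$ with $(\bB_\cris^+)^{\varphi=p}=t\,\Fil^{-1}\bB_e$. See \cite{FO22}.
\item We use the following theorems, all valid for any perfect $k$. For $j\ne0$ one has $H^0(K,C(j))=H^1(K,C(j))=0$ \cite{Tat67}. Inertia acts through a finite quotient on a Hodge--Tate representation whose only weight is $0$ \cite{Sen73}. De Rham representations are potentially semi-stable \cite{Ber02}. Weakly admissible filtered $(\varphi,N)$-modules, which are stable under extensions, are admissible \cite{CF00}.
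\end{itemize}

\section{Bloch--Kato groups over a perfect residue field}\label{sec:BK}
In this section $V$ is any $p$-adic representation of $\Gamma_K$. For finite $k$ the results are those of \cite[\S3]{BK90}. In place of Tate duality we use the standard description of extensions of filtered $(\varphi,N)$-modules, cf.\ \cite[\S1]{Nek93} and \cite[\S2.1]{DN18}.

\subsection{The reduction map}
A class $\xi\in H^1(K,V)$ corresponds to an extension $0\to V\to V_\xi\to\Q_p\to0$. Let $R$ be $C$ or a period ring. We say that $\xi$ \emph{splits over $R$} if $(V_\xi\otimes R)^{\Gamma_K}$ contains a lift of $1$. Equivalently, the cocycles representing $\xi$ have the form $\sigma\mapsto\sigma y-y$ with $y\in V\otimes R$. The classes that split over $\bB_e$, $\bB_\cris$ and $\bB_\dR$ form the subspaces
\[
H^1_e(K,V)\subset H^1_f(K,V)\subset H^1_g(K,V).
\]
For a stable lattice $T\subset V$, we let $H^1_*(K,T)$ be the preimage of $H^1_*(K,V)$. If $L/K$ is finite Galois, averaging shows that
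\begin{equation}\label{eq:descent}
H^1_*(K,V)=H^1_*(L,V)^{\Gal(L/K)}\qquad(*=e,f,g).
\end{equation}
The functor $\bD_\cris$ commutes with the base change from $K$ to $\breve K$. Therefore
\[
U_K(V):=(V\otimes\bB_e)^{\Gamma_{\breve K}}=\bigl(\bD_\cris(V)\otimes_{K_0}\breve K_0\bigr)^{\varphi=1}
\]
is a finite-dimensional continuous representation of $\Gamma_k$. It contains $V^\ur:=V^{\Gamma_{\breve K}}$.

\begin{lemma}\label{lem:rho}
A class $\xi$ lies in $H^1_f(K,V)$ if and only if its restriction to $\breve K$ lies in $H^1_e(\breve K,V)$, that is, if and only if
\[
0\lra U_K(V)\lra U_K(V_\xi)\lra\Q_p\lra0
\]
is exact. Taking the class of this extension defines a linear map
\[
\rho:H^1_f(K,V)\lra H^1(k,U_K(V))
\]
with kernel $H^1_e(K,V)$. It is functorial in $V$ and compatible with finite extensions of $K$. The subspace $H^1(k,V^\ur)$ of unramified classes lies in $H^1_f(K,V)$, and on it $\rho$ is induced by $V^\ur\subset U_K(V)$.
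\end{lemma}
\begin{proof}
The class $\xi$ lies in $H^1_f$ if and only if $\bD_\cris(V_\xi)\to K_0$ is surjective. Isocrystals over $\ov k$ are semisimple, so this holds if and only if $U_K(V_\xi)\to\Q_p$ is surjective. We have $\rho(\xi)=0$ exactly when $1$ lifts to $U_K(V_\xi)^{\Gamma_k}=(V_\xi\otimes\bB_e)^{\Gamma_K}$. Finally, let $c$ be a cocycle representing $\xi$, and choose $y\in V\otimes\bB_e$ with $c(\sigma)=\sigma y-y$ on inertia. Then $\rho(\xi)$ is represented by $\sigma\mapsto c(\sigma)-(\sigma y-y)$. This formula gives the remaining assertions.
\end{proof}

\subsection{De Rham representations}

\begin{proposition}\label{prop:BK}
If $V$ is de Rham, there are exact sequences
\begin{gather*}
0\lra H^1_e(K,V)\lra H^1_f(K,V)\xrightarrow{\ \rho\ }H^1(k,U_K(V))\lra0,\\
0\lra H^1_f(K,V)\lra H^1_g(K,V)\lra\Hom_{\Gamma_k}\bigl(U_K(V^*(1)),\Q_p\bigr)\lra0 .
\end{gather*}
\end{proposition}
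\begin{proof}
Suppose first that $V$ is semi-stable, and put $D=\bD_\st(V)$. Let $\xi\in H^1_g(K,V)$. Then $V_\xi$ is de Rham, so it is semi-stable over some finite Galois extension $K'$. The inertia group of $K'/K$ acts linearly on the module $\bD_\st(V_\xi|_{\Gamma_{K'}})$. It acts trivially on the submodule and the quotient attached to $V$ and $\Q_p$. Being finite, it acts trivially. Hence $V_\xi$ is semi-stable over $K$.

Choose a lift $\epsilon\in\bD_\st(V_\xi)$ of $1$, and put $a=(\varphi-1)\epsilon$ and $b=N\epsilon$. These lie in $D$, and $N\varphi=p\varphi N$ gives
\begin{equation}\label{eq:ab}
Na=(p\varphi-1)b .
\end{equation}
Another choice of $\epsilon$ changes $(a,b)$ by $((\varphi-1)d,Nd)$ with $d\in D$. Conversely, a pair $(a,b)$ satisfying \eqref{eq:ab} makes $D\oplus K_0\epsilon$ a $(\varphi,N)$-module. With the direct sum filtration it is an extension of weakly admissible modules, so it is admissible. Thus every such pair comes from some $\xi\in H^1_g(K,V)$.

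We show that $\rho$ is surjective. Since $H^1(k,\breve K_0)=0$, a cocycle with values in $U_K(V)$ can be written $\sigma\mapsto z-\sigma z$ with $z\in\bD_\cris(V)\otimes\breve K_0$. The element $a=(\varphi-1)z$ is $\Gamma_k$-invariant, so it lies in $\bD_\cris(V)=D^{N=0}$. Let $\xi$ be a class with invariants $(a,0)$. Then $\epsilon-z\in U_K(V_\xi)$ lifts $1$, and $\rho(\xi)$ is the class of the given cocycle.

Next, $\xi\in H^1_f(K,V)$ if and only if some lift $\epsilon$ is killed by $N$, that is, if and only if $b\in ND$. So $\xi\mapsto b$ induces an isomorphism
\[
H^1_g(K,V)/H^1_f(K,V)\xrightarrow{\ \sim\ }(D/ND)^{p\varphi=1}.
\]
The perfect pairing $D\times\bD_\st(V^*(1))\to\bD_\st(\Q_p(1))=K_0$ satisfies
\[
\langle Nd,d'\rangle=-\langle d,Nd'\rangle,\qquad\langle p\varphi d,\varphi d'\rangle=\varphi\langle d,d'\rangle .
\]
It therefore identifies $(D/ND)^{p\varphi=1}$ with the space of $\varphi$-equivariant linear forms $\bD_\cris(V^*(1))\to K_0$. By the Dieudonn\'e--Manin classification, a $\varphi$-equivariant linear form on $\bD_\cris(V^*(1))\otimes\breve K_0$ is the same as a $\Q_p$-linear form on $U_K(V^*(1))$. Taking $\Gamma_k$-invariants gives the second sequence.

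In general, choose $L/K$ finite Galois over which $V$ is semi-stable. The two sequences over $L$ are $\Gal(L/K)$-equivariant, because $\Gamma_K$ acts on $V\otimes\bB_\st$ and commutes with $\varphi$ and $N$. Take invariants, which is exact, and use \eqref{eq:descent}. The group $\Gamma_{\breve K}$ acts on $U_L(V)$ through a finite quotient, so its coinvariants agree with its invariants $U_K(V)$. Hence
\[
H^1(k_L,U_L(V))^{\Gal(L/K)}=H^1(\Gamma_K/\Gamma_{\breve L},U_L(V))=H^1(k,U_K(V)),
\]
and likewise $\Hom_{\Gamma_K}(U_L(V^*(1)),\Q_p)=\Hom_{\Gamma_k}(U_K(V^*(1)),\Q_p)$.
\end{proof}

\section{Integration maps for dualizable $p$-divisible rigid analytic groups}\label{sec:local}
In this section $G$ is a dualizable $p$-divisible rigid analytic group over $K$. We put
\[
T=T_p(G),\qquad V=T[1/p],\qquad W=\Lie(G),\qquad \omega=(V\otimes C)^{\Gamma_K}.
\]
The functor $T_p$ is an equivalence from dualizable groups to lattices in Hodge--Tate representations with weights in $\{0,1\}$ \cite[Theorem 4.8]{NSZ26}. Under it $W=(V\otimes C(-1))^{\Gamma_K}$, and $G^D$ corresponds to $T^*(1)$. We call $G$ de Rham if $V$ is. As in the introduction, $s:V\otimes C\to W\otimes_KC(1)$ is the Hodge--Tate projection. We put $V^\et=V\cap\ker s$ and $T^\et=T\cap V^\et$, and we let $G^\et\subset G$ be the \'etale subgroup with Tate module $T^\et$.

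\subsection{The image of the Kummer map}
For $x\in G(K)$ with a lift $\wt x\in\wt G(C)$, the Kummer class $\kappa(x)\in H^1(K,T)$ is the class of $\sigma\mapsto\sigma\wt x-\wt x$. It is the class of the Tate module of the Kummer extension $0\to G\to G_x\to\Q_p/\Z_p\to0$ \cite[Remark 5.3]{NSZ26}. We call the image of an element of $V\otimes\bB_\dR$ in $V\otimes(\bB_\dR/\bB_\dR^+)$ its \emph{polar part}.

\begin{lemma}\label{lem:periods}
There is a functorial $\Gamma_K$-equivariant embedding $\wt G(C)\subset V\otimes\bB_e$ extending $T\subset V$. It gives identifications
\[
G(K)=\bigl((V\otimes\bB_e)/T\bigr)^{\Gamma_K},\qquad\wt G(\breve K)=U_K(V).
\]
For $x\in G(K)$, the polar part of $\wt x$ is $\log x\in W$.
\end{lemma}
\begin{proof}
Fargues' classification (\cite[Th\'eor\`eme 0.1]{Far19}, \cite[Theorem 4.6]{NSZ26}) gives an equivariant identification
\[
G(C)=\{z\in T(-1)\otimes_{\Z_p}(1+\mathfrak m_C):\ \log z\in W\otimes_KC\},
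\]
where $W\otimes_KC\subset V\otimes C(-1)$. The limit of $T(-1)\otimes(1+\mathfrak m_C)$ along $[p]$ is $V\otimes\Fil^{-1}\bB_e$, and the logarithm becomes the polar part. So $\wt G(C)$ is the set of elements of $V\otimes\bB_e$ with polar part in $W\otimes_KC$, and $G(C)=\wt G(C)/T$.

For $i\geq2$ the module $V\otimes C(-i)$ has no invariants. Hence $(V\otimes\bB_\dR/\bB_\dR^+)^{\Gamma_K}=W$. It follows that an element of $V\otimes\bB_e$ that is invariant modulo $T$ lies in $\wt G(C)$. This gives the formula for $G(K)=G(C)^{\Gamma_K}$. The same argument over $\breve K$ gives the formula for $\wt G(\breve K)$.
\end{proof}

\begin{theorem}\label{thm:kummer}
The Kummer map has image $H^1_e(K,T)$ and kernel $U_K(V)^{\Gamma_k}/T^{\Gamma_K}$. An extension of $\Q_p/\Z_p$ by $G$ admits a rigidification if and only if the class of its Tate module lies in $H^1_e(K,T)$. If $G$ has semi-stable reduction, so does every $G_x$.
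\end{theorem}
\begin{proof}
By Lemma \ref{lem:periods}, $\kappa$ is the connecting map for $T\subset V\otimes\bB_e$. A $T$-valued cocycle has the form $\sigma y-y$ with $y\in V\otimes\bB_e$ if and only if its class is in $H^1_e(K,T)$, and $y$ is then invariant modulo $T$. This gives the image. The kernel is the image of $(V\otimes\bB_e)^{\Gamma_K}$.

By Fargues' classification, an extension of $\Q_p/\Z_p$ by $G$ is determined by its Tate module. By \cite[Proposition 5.21]{NSZ26}, it admits a rigidification if and only if it is isomorphic to some $G_x$. This proves the second assertion.

Finally, semi-stable reduction means that $V$ is semi-stable \cite[Theorem 4.13]{NSZ26}. For $\xi=\kappa(x)$ we have $\xi\in H^1_f(K,V)$, so $\bD_\st(V_\xi)\to K_0$ is surjective. Thus $V_\xi$ is semi-stable, with weights in $\{0,1\}$.
\end{proof}

\subsection{Lifting the integration map}
Put $P_G(K)=((T\otimes C)/T)^{\Gamma_K}/\,\text{image of }\omega$. Sending $v$ to the class of $\sigma\mapsto\sigma v-v$ identifies $P_G(K)$ with the group of classes in $H^1(K,T)$ that split over $C$. These are the classes for which $V_\xi$ is Hodge--Tate.

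\begin{lemma}\label{lem:C}
A class $\xi\in H^1(K,V)$ splits over $C$ if and only if it splits over $\bB_\dR^+$. If $G$ is de Rham, then $P_G(K)=H^1_g(K,T)$.
\end{lemma}
\begin{proof}
For $i\geq1$, the module $V_\xi\otimes C(i)$ is a successive extension of copies of $C(i)$ and $C(i+1)$. So its $H^0$ and $H^1$ vanish. By d\'evissage and passage to the limit,
\begin{equation}\label{eq:lift}
(V_\xi\otimes\bB_\dR^+)^{\Gamma_K}\xrightarrow{\ \sim\ }(V_\xi\otimes C)^{\Gamma_K}.
\end{equation}
The same holds for $\Q_p$ in place of $V_\xi$, and the first claim follows. In particular $P_G(K)\subset H^1_g(K,T)$. Conversely, if $V$ is de Rham and $\xi\in H^1_g$, then $V_\xi$ is de Rham, hence Hodge--Tate.
\end{proof}

\begin{theorem}\label{thm:dR}
One has $\kappa(G(K))\subset P_G(K)$, that is, all the groups $G_x$ are dualizable, if and only if $G$ is de Rham.
\end{theorem}
\begin{proof}
If $G$ is de Rham, then $\kappa(G(K))=H^1_e(K,T)\subset H^1_g(K,T)=P_G(K)$.

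Conversely, suppose that $\kappa(x)$ splits over $C$. By Lemma \ref{lem:C} there is $z\in V\otimes\bB_\dR^+$ with $\sigma\wt x-\wt x=\sigma z-z$ for all $\sigma$. Then $\wt x-z$ lies in $\bD_\dR(V)$ and has polar part $\log x$. The logarithm is a local isomorphism, so $\log G(K)$ spans $W$. Hence, if every $\kappa(x)$ splits over $C$, the polar part $\bD_\dR(V)\to W$ is surjective. Its kernel is $(V\otimes\bB_\dR^+)^{\Gamma_K}$, which is isomorphic to $\omega$ by the argument for \eqref{eq:lift}. So $\dim\bD_\dR(V)=\dim W+\dim\omega=\dim V$.
\end{proof}

\begin{remark}\label{rem:correction}
It is asserted in \cite[Proposition 5.2]{NSZ26} that $G_x$ is dualizable for every dualizable $G$. Theorem \ref{thm:dR} shows that this needs $G$ to be de Rham; the splitting over $\bB_\dR$ used there does not respect the filtrations. The restriction is a real one: over $\Q_p$, a non-split extension of $\Q_p(1)$ by $\Q_p$ is Hodge--Tate but not de Rham \cite[Example 3.9]{BK90}. Neither the definition of the integration map nor \cite[Theorem 1.4]{NSZ26} is affected, and we do not use the assertion.
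\end{remark}

From now on $G$ is de Rham, and we write $u_G:G(K)\to P_G(K)$ for the map given by $\kappa$. Put $Q_G=(W\otimes_KC(1))/s(T)$. We recall from \cite[\S5]{NSZ26} the map $\Psi:H^1(K,T)\to Q_G^{\Gamma_K}$. It sends the class of a cocycle $c$ to the class of the unique $a\in W\otimes_KC(1)$ with $\sigma a-a=s(c(\sigma))$. The integration map is $I_G=\Psi\circ\kappa$, and the de Rham locus is $Q_G^{\Gamma_K,\dR}=\Psi(H^1_g(K,T))$. If $c(\sigma)=\sigma v-v$ with $v\in T\otimes C$, then $a=s(v)$. So the restriction of $\Psi$ to $P_G(K)$ is induced by $s$. It maps $P_G(K)$ onto the de Rham locus, and $I_G=s\circ u_G$.

\begin{lemma}\label{lem:unram}
Let $\xi\in P_G(K)$. Then $\Psi(\xi)$ is torsion if and only if the image of $\xi$ in $H^1(K,V)$ is unramified. If $T^\et=0$, then $\Psi$ is injective on $P_G(K)$.
\end{lemma}
\begin{proof}
Since $W\otimes_KC(1)$ has no inertia invariants, $V^\ur\subset V^\et$. If $\xi$ is unramified in $H^1(K,V)$, a nonzero multiple of $\xi$ is represented by a cocycle with values in $T^\et$, so it is killed by $\Psi$.

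Conversely, suppose $\Psi(\xi)=0$. Then $\xi$ is represented by $\sigma v-v$ for some $v\in T\otimes C$ with $s(v)\in s(T)$. Changing $v$ by an element of $T$, we may assume $s(v)=0$. Then $v\in\omega\otimes_KC$, and the cocycle takes values in $T^\et$. This proves the last assertion. The subspace $V^\et\otimes C$ of $\omega\otimes_KC$ is $\Gamma_K$-stable, so it is defined over $K$ and is the image of an equivariant projector. Applying this projector to $v$ does not change the cocycle. Hence the cocycle defines an extension of $\Q_p$ by $V^\et$ which is Hodge--Tate of weight $0$. By Sen's theorem inertia acts on it through a finite quotient, so it splits over $\breve K$.
\end{proof}

\subsection{Kernel and image of the integration map}
Put
\[
U=\wt G(\breve K),\qquad U^{\mathrm c}=U/V^\ur,\qquad E=\Hom_{\Gamma_k}\bigl(\wt{G^D}(\breve K),\Q_p\bigr).
\]

\begin{theorem}\label{thm:local}
Let $G$ be de Rham.
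\begin{enumerate}
\item The map $u_G$ has kernel $U^{\Gamma_k}/T^{\Gamma_K}$. Its cokernel is torsion-free, and
\[
0\lra H^1(k,U)\lra\operatorname{coker}(u_G)[1/p]\lra E\lra0
\]
is exact.
\item The torsion subgroup of $\ker I_G$ is $G^\et(K)$, and $\ker(I_G)[1/p]\cong(U^{\mathrm c})^{\Gamma_k}$.
\item One has $I_G(G(K))=\Psi(H^1_e(K,T))$, and there is an exact sequence
\[
0\lra H^1(k,U^{\mathrm c})\lra\bigl(Q_G^{\Gamma_K,\dR}/I_G(G(K))\bigr)[1/p]\lra E\lra0 .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The kernel is given by Theorem \ref{thm:kummer}. By the same theorem and Lemma \ref{lem:C}, the cokernel is $H^1_g(K,T)/H^1_e(K,T)$. This group embeds in $H^1_g(K,V)/H^1_e(K,V)$ and spans it. Now apply Proposition \ref{prop:BK} and Lemma \ref{lem:periods}.

(2) A torsion point $x$ lifts to some $v\in V$, and $I_G(x)$ is the class of $s(v)$. It vanishes if and only if $v\in T+V^\et$, that is, if and only if $x\in G^\et(K)$.

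The polar part embeds $U^{\mathrm c}$ in $W\otimes_K\breve K$, and $U^{\mathrm c}\cap W=(U^{\mathrm c})^{\Gamma_k}$. Let $x\in G(K)$. By Lemma \ref{lem:unram}, $I_G(x)$ is torsion if and only if $\kappa(x)$ is unramified in $H^1(K,V)$. This means that $\wt x\in V+U$, or equivalently that $\log x\in U^{\mathrm c}$. We conclude because $\log:G(K)[1/p]\to W$ is an isomorphism.

(3) The first claim follows from Theorem \ref{thm:kummer}. By Lemma \ref{lem:unram}, the middle term of the sequence is
\[
H^1_g(K,V)\big/\bigl(H^1_e(K,V)+H^1(k,V^\ur)\bigr).
\]
By Lemma \ref{lem:rho} and Proposition \ref{prop:BK}, this is an extension of $E$ by the cokernel of $H^1(k,V^\ur)\to H^1(k,U)$. That cokernel is $H^1(k,U^{\mathrm c})$, since $\Gamma_k$ has $p$-cohomological dimension at most $1$.
\end{proof}

\section{The conjugate uniformization of abeloid varieties}\label{sec:abeloid}
In this section $A$ is an abeloid variety over $K$ and $G=\Ap$. The group $G$ is dualizable and de Rham, with Tate module $T=T_p(A)$ and dual $A^\vee\langle p^\infty\rangle$ \cite[\S\S4.4, 5.5]{NSZ26}. We write $P_A$, $Q_A$, $I_A$, $A^\et$ for $P_G$, $Q_G$, $I_G$, $G^\et$. We first express the groups $U$ and $E$ through the special fiber, and then treat the points of $A$ outside $G$.

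\subsection{The special fiber}\label{ss:special}
By L\"utkebohmert's theorem \cite{Lut95}, there is a finite Galois extension $L/K$ over which $A$ has a split Raynaud uniformization; see \cite[Theorem 2.10 and Proposition 2.13]{NSZ26}. It provides a formal group $\cG$ over $\cO_L$ which is an extension of a formal abelian scheme by a split formal torus. Its generic fiber $\cG^\rig$ is an open subgroup of $A_L$. Let $\cG_0$ be its special fiber and $B$ the abelian quotient of $\cG_0$. We use the following standard properties.
\begin{itemize}
\item The construction is functorial. Hence $\Gal(L/K)$ acts semilinearly on $\cG$ and on $B$.
\item If $L'$ is a finite extension of $L$ or of $\breve L$, then $\cG(\cO_{L'})$ has finite index in $A(L')$. Indeed, the quotient is the cocharacter group of the torus, tensored with the value group of $L'$, modulo a lattice of full rank.
\item The group $G'=\cG^\rig\cap G_L$ is the generic fiber of the $p$-divisible group $\cG[p^\infty]$. Its points are those whose reduction in $\cG_0$ is $p$-power torsion.
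\end{itemize}

The inertia group $J$ of $L/K$ acts on $B$ by $k_L$-automorphisms. The image of the endomorphism $\nu=\sum_{\tau\in J}\tau$ is an abelian subvariety with a semilinear action of $\Gal(k_L/k)$. We define $A_0$ to be its descent to $k$. Then $V_pA_0=(V_pB)^{\Gamma_{\breve K}}$, and the isogeny class of $A_0$ does not depend on $L$. The abelian variety attached to $A^\vee_L$ is $B^\vee$, functorially \cite[\S6]{BL91}, and $\nu$ is replaced by $\nu^\vee$. So $(A^\vee)_0$ is isogenous to $A_0^\vee$.

Multiplication by $p$ is surjective on $A(\ov K)$ and on $B(\ov k)$. The limit of the Kummer sequences modulo $p^n$ gives exact sequences
\begin{gather}
0\lra\wh{A(K)}\xrightarrow{\ \kappa\ }H^1(K,T)\lra T_pH^1(K,A)\lra0,\label{eq:KA}\\
0\lra\wh{A_0(k)}\xrightarrow{\ \kappa_0\ }H^1(k,T_pA_0)\lra T_pH^1(k,A_0)\lra0.\label{eq:KB}
\end{gather}
We also write $\kappa_0$ for the Kummer map of $B$.

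\begin{proposition}\label{prop:special}
\hfill
\begin{enumerate}
\item There is a $\Gamma_K$-equivariant isomorphism $U_L(V)\cong V_pB$. Consequently $\wt G(\breve K)\cong V_pA_0$ and $\wt{G^D}(\breve K)\cong V_pA_0^\vee$.
\item Let $x\in\wh{\cG(\cO_L)}$ have image $\ov x\in\wh{B(k_L)}$. Then $\kappa(x)\in H^1_f(L,T)$, and $\rho(\kappa(x))=\kappa_0(\ov x)$ in $H^1(k_L,V_pB)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $V'=V_p(G')$. We have $\Gamma_K$-equivariant maps
\[
V\xleftarrow{\ i\ }V'\xrightarrow{\ r\ }V_pB,
\]
where $i$ is the inclusion and $r$ is reduction. Over $L$, the map $r$ comes from the morphism from $\cG[p^\infty]$ to its \'etale quotient. Let $F$ be the kernel of $\cG(\cO_{\breve L})\to\cG_0(\ov k)$. It is complete for the filtration by the kernels $F_n$ of reduction modulo $\mathfrak m_{\breve L}^n$, and $pF_n\subset F_{n+1}$. Hence $\bigcap_np^nF=0$, and every series $\sum p^ny_n$ with $y_n\in F$ converges in $F$.

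(1) By Lemma \ref{lem:periods}, the map $U_L(i)$ is $\varprojlim_{[p]}G'(\breve L)\to\varprojlim_{[p]}G(\breve L)$. It is bijective, because $G(\breve L)/G'(\breve L)$ is a finite $p$-group. Since $\ov k^\times$ is uniquely $p$-divisible, there is an exact sequence
\[
0\lra F\lra G'(\breve L)\lra B(\ov k)[p^\infty]\lra0 .
\]
Both $\varprojlim_{[p]}F$ and $\varprojlim^1_{[p]}F$ vanish. So $U_L(r):U_L(V')\to U_L(V_pB)=V_pB$ is bijective as well. This gives the isomorphism. For the consequence, take invariants under $\Gamma_{\breve K}$, and apply the same argument to $A^\vee$.

(2) Let $\xi'\in H^1(L,V')$ be the Kummer class of $x$ for the group $\cG$, so that $\kappa(x)=i_*\xi'$ in $H^1(L,V)$. Since $\cG_0(\ov k)$ is $p$-divisible, we have $\cG(\cO_{\breve L})=F+p\,\cG(\cO_{\breve L})$. By successive approximation, $F$ surjects onto $\wh{\cG(\cO_{\breve L})}$. So the restriction of $\xi'$ to $\breve L$ is the Kummer class of a point of $F\subset G'(\breve L)$. It lies in $H^1_e(\breve L,V')$ by Theorem \ref{thm:kummer}. Thus $\xi'\in H^1_f(L,V')$ by Lemma \ref{lem:rho}.

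Reducing $p^n$-th roots shows that $r_*\xi'$ is the inflation of $\kappa_0(\ov x)$. Hence $\rho(r_*\xi')=\kappa_0(\ov x)$. We conclude by the functoriality of $\rho$ for $i$ and $r$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
The Kummer map \eqref{eq:KA} identifies $\wh{A(K)}$ with
\[
\bigl\{\xi\in H^1_f(K,T):\ \rho(\xi)\in\kappa_0\bigl(\wh{A_0(k)}\bigr)[1/p]\bigr\}\ \subset\ P_A(K).
\]
The quotient $\Delta_A=P_A(K)/\wh{A(K)}$ is torsion-free, and there is an exact sequence
\[
0\lra V_pH^1(k,A_0)\lra\Delta_A[1/p]\lra\Hom_{\Gamma_k}(V_pA_0^\vee,\Q_p)\lra0 .
\]
Moreover, Theorem \ref{thm:local} holds for $\Ap$ with $U=V_pA_0$ and $E=E_A$.
\end{theorem}
\begin{proof}
The last assertion is Proposition \ref{prop:special}(1). For the others we first work over $L$.

The subgroup $\cG(\cO_L)$ has finite index in $A(L)$, so its completion spans $\wh{A(L)}[1/p]$. The map $\cG(\cO_L)\to B(k_L)$ is surjective by smoothness and Hilbert's Theorem 90, and it stays surjective after completion. By Proposition \ref{prop:special}(2), $\wh{A(L)}[1/p]$ is therefore a subspace of $H^1_f(L,V)$, and $\rho$ maps it onto $\wh{B(k_L)}[1/p]$. By Theorem \ref{thm:kummer} it contains $H^1_e(L,V)=\ker\rho$. We obtain an exact sequence of $\Gal(L/K)$-modules
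\[
0\lra H^1_e(L,V)\lra\wh{A(L)}[1/p]\xrightarrow{\ \rho\ }\wh{B(k_L)}[1/p]\lra0 .
\]
The sum of the elements of $\Gal(L/K)$ maps $A(L)$ into $A(K)$ and $B(k_L)$ into $A_0(k)$. On $A(K)$ and on $A_0(k)$ it is multiplication by $[L:K]$. So taking invariants gives an exact sequence
\[
0\lra H^1_e(K,V)\lra\wh{A(K)}[1/p]\xrightarrow{\ \rho\ }\wh{A_0(k)}[1/p]\lra0 .
\]
By \eqref{eq:KA}, the quotient $H^1(K,T)/\wh{A(K)}$ is a Tate module, hence torsion-free. Thus $\wh{A(K)}$ is the full preimage of $\wh{A(K)}[1/p]$ in $H^1(K,T)$. This gives the description of the image, and shows that $\Delta_A$ is torsion-free. Since $\rho$ is surjective, \eqref{eq:KB} gives
\[
H^1_f(K,V)\big/\wh{A(K)}[1/p]\cong H^1(k,V_pA_0)\big/\wh{A_0(k)}[1/p]=V_pH^1(k,A_0).
\]
Combining this with the second sequence of Proposition \ref{prop:BK} finishes the proof.
\end{proof}

The inclusion $\kappa(A(K))\subset P_A(K)$ says that the equations defining $u_A$ in the introduction can be solved. So Theorem \ref{thm:intro-main} is proved.

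\subsection{Surjectivity and its failure}

\begin{corollary}\label{cor:bijective}
Suppose that $A_0$ has $p$-rank zero, or that $k$ is algebraic over $\F_p$ and $A_0(k)[p^\infty]$ is finite. Then $u_A:\Ap(K)\to P_A(K)$ is bijective, the group $A^\et(K)$ is finite, and
\[
0\lra A^\et(K)\lra\Ap(K)\xrightarrow{\ I_A\ }Q_A^{\Gamma_K,\dR}\lra0
\]
is exact. Every de Rham extension of $\Q_p/\Z_p$ by $\Ap$ admits a rigidification.
\end{corollary}
\begin{proof}
We claim that $U^{\Gamma_k}$, $(U^{\mathrm c})^{\Gamma_k}$, $H^1(k,U)$ and $E_A$ all vanish. In the first case $U=V_pA_0=0$, and this is clear. In the second case $\Gamma_k$ has a topological generator $\gamma$. The operator $\gamma-1$ is injective on $U$, so it is bijective on $U$, on $U^{\mathrm c}$ and on $V_pA_0^\vee\cong U$. Evaluation at $\gamma$ embeds $H^1(k,U)$ in $U/(\gamma-1)U=0$. This proves the claim.

By Theorem \ref{thm:local}(1), $u_A$ is bijective, and so $I_A$ is onto the de Rham locus. Its kernel is given by Theorem \ref{thm:local}(2). It is finite because $V^{\Gamma_K}\subset U^{\Gamma_k}=0$. The last assertion follows from Theorem \ref{thm:kummer}.
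\end{proof}

If $k$ is finite, the hypothesis holds over every finite extension $K'$ of $K$, and $T\cap(\omega\otimes_KK')=T^{\Gamma_{K'}}=0$. The limit over $K'$ gives \eqref{eq:complex}.

\begin{corollary}\label{cor:failure}
Suppose that $A_0$ has $p$-rank $f>0$.
\begin{enumerate}
\item If $k$ is algebraically closed, then $u_A(A(K))=H^1_f(K,T)$, and $\Delta_A[1/p]$ has dimension $f$.
\item If $k$ is the perfect closure of an infinite finitely generated field, then $T_pH^1(k,A_0)\neq0$.
\end{enumerate}
In both cases $\Delta_A\neq0$.
\end{corollary}
\begin{proof}
(1) Here $\Gamma_k$ is trivial, so $H^1_e=H^1_f$ and $\dim E_A=f$. Apply Theorems \ref{thm:kummer} and \ref{thm:main}.

(2) Choose a finitely generated field $k_1$ with perfect closure $k$ over which $A_0$ is defined. Choose a discrete valuation of $k_1$ at which $A_0$ has good reduction of $p$-rank $f$; all but finitely many prime divisors on a normal model will do. Let $k_1^{\mathrm{sh}}$ be the fraction field of the strict henselization, and $H\subset\Gamma_k$ its absolute Galois group. Then $H$ acts trivially on $T_pA_0$.

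We claim that Kummer classes vanish on $H$. Let $R$ be the perfect closure of the strict henselization. A point $x\in A_0(k)$ extends over $R$, and its $p^n$-th roots form a torsor under the finite flat group $A_0[p^n]$. The induced torsor under the \'etale quotient has an $R$-point. The fiber over this point is a torsor under the identity component. That group has infinitesimal generic fiber, because the $p$-rank is constant. So the fiber has a point over the perfect field $\operatorname{Frac}R$. This proves the claim, and it follows that $\wh{A_0(k)}$ maps to zero in $\Hom(H,T_pA_0)$.

By \eqref{eq:KB}, it now suffices to find a class in $H^1(k,T_pA_0)$ that is nonzero on $H$. Put $M=T_pA_0/p$ and $\mathscr M=(M\otimes k_1^{\mathrm{sep}})^{\Gamma_k}$. Artin--Schreier theory gives $H^1(k,M)=\mathscr M/(\varphi-1)\mathscr M$. We have $0\ne\mathscr M\subset M\otimes k_1^{\mathrm{sh}}$. Scaling by a power of a uniformizer, we find an element of $\mathscr M$ with a pole of order exactly $1$. It is not in $(\varphi-1)(M\otimes k_1^{\mathrm{sh}})$, where all pole orders are divisible by $p$. So its class is nonzero on $H$. This class lifts to $H^1(k,T_pA_0)$, since $\Gamma_k$ has $p$-cohomological dimension at most $1$.
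\end{proof}

\begin{example}
Let $k=\ov\F_p$, and let $A$ be an elliptic curve with good ordinary reduction whose Serre--Tate parameter is not a root of unity. Then $T^\et=0$ and $\Z_p(1)\subset T$. The Kummer class of $p\in K^\times$ gives a class in $H^1_g(K,T)$. Its invariant $b$ in \eqref{eq:ab} is nonzero, while $N=0$ on $\bD_\st(V)$. So the class is not in $H^1_f(K,T)$, and the corresponding extension $G_y$ has no rigidification.
\end{example}

\begin{example}\label{ex:two}
Let $B_1$ and $B_2$ be non-isogenous ordinary elliptic curves over $\ov\F_p$. Their $p$-divisible groups are isomorphic. By Serre--Tate theory they have lifts to $W(\ov\F_p)$ with the same $p$-divisible group, which we may choose with $T^\et=0$. Let $k$ be the perfect closure of $\ov\F_p(B_1)$, and let $A_1$, $A_2$ be the resulting elliptic curves over $K=W(k)[1/p]$. They have isomorphic Tate modules.

A point of $B_2(k)$ is a morphism to $B_2$ from an elliptic curve isogenous to $B_1$, so it is constant. Thus $B_2(k)$ is $p$-divisible, and $u_{A_2}(A_2(K))=H^1_e(K,T)$ by Proposition \ref{prop:special}(2). On the other hand, $B_1(k)$ contains the generic point of $B_1$. Its Kummer class is a surjection $\Gamma_k\to T_pB_1\cong\Z_p$, because $[p^n]$ has separable degree $p^n$. So $u_{A_1}(A_1(K))$ is strictly larger than $H^1_e(K,T)$. Therefore no condition that depends only on the Galois module $T$ describes the image of $A(K)$ over all $p$-adic fields.
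\end{example}

\section{The Fontaine decomposition}\label{sec:fontaine}
In this section we apply Proposition \ref{prop:special} to the inclusion $G(C)\subset A(C)$, where $G=\Ap$. We keep the notation of \S\ref{ss:special}, and write $A[p']$ for the prime-to-$p$ torsion of $A(\ov K)$. Since $G(C)$ is open, any complement to it is discrete and gives a decomposition of topological groups.

\begin{theorem}\label{thm:fontaine}
Let $A\neq0$ be an abeloid variety over $K$.
\begin{enumerate}
\item One has $A(C)=A[p']\oplus G(C)$ if and only if $k$ is algebraic over $\F_p$.
\item The subgroup $G(C)$ has a $\Gamma_K$-stable complement in $A(C)$ if and only if $\kappa_0:B(k')\to H^1(k',V_pB)$ is zero for every finite extension $k'/k_L$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\ov A=A(C)/G(C)$. The group $A(C)$ is divisible. The group $G(C)$ is a $\Z_p$-module, and $px\in G(C)$ implies $x\in G(C)$. Hence $\ov A$ is divisible and uniquely $p$-divisible, and $A[p']$ maps isomorphically onto its torsion subgroup. Since $A(\ov K)$ is dense in $A(C)$, it surjects onto $\ov A$.

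(1) The decomposition holds if and only if $\ov A\otimes\Q=0$. Every point of $A(\ov K)$ has a nonzero multiple in $\cG(\cO_{\ov K})$. So reduction gives $\ov A\otimes\Q\cong\cG_0(\ov k)\otimes\Q$. This vanishes if $\ov k=\ov\F_p$. Otherwise $\ov k^\times$ has elements of infinite order, and so does every nonzero abelian variety over $\ov k$ \cite[Theorem 10.1]{FJ74}. Then $\cG_0(\ov k)\otimes\Q\neq0$.

(2) Let $\Sigma$ be a stable complement, and let $L'/L$ be finite with residue field $k'$. Then $A(L')=\Sigma^{\Gamma_{L'}}\oplus G(L')$. The group $\Sigma\cong\ov A$ is uniquely $p$-divisible, and hence so is $\Sigma^{\Gamma_{L'}}$. It is therefore killed by $\kappa$, and $\kappa(A(L'))=H^1_e(L',T)=\ker\rho$. Since $\cG(\cO_{L'})$ surjects onto $B(k')$, Proposition \ref{prop:special}(2) over $L'$ shows that $\kappa_0$ vanishes on $B(k')$.

Conversely, suppose that all these Kummer maps vanish. Put
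\[
\wt A=\bigcup_{L'}\ \varprojlim_{[p]}A(L'),
\]
where $L'$ runs over the finite extensions of $L$. This is a discrete $\Gamma_K$-module on which $p$ is bijective. Its torsion subgroup maps isomorphically onto $A[p']$ under the zeroth coordinate. For a prime $\ell\neq p$ and $(x_n)\in\wt A$, multiplication by $p$ gives bijections between the finite sets $[\ell]^{-1}(x_n)$. So an $\ell$-th root of $x_0$ determines an $\ell$-th root of $(x_n)$, defined over a finite extension. Thus $\wt A$ is divisible.

We claim that the zeroth coordinate $\wt A\to\ov A$ is surjective. Given $x\in A(\ov K)$, choose $m\geq1$ and $L'$ with $mx\in\cG(\cO_{L'})$. By Proposition \ref{prop:special}(2) and the hypothesis, $\kappa(mx)\in H^1_e(L',T)$. By Theorem \ref{thm:kummer} there is $y\in G(L')$ with $\kappa(mx-y)=0$. Then $mx-y$ lifts to $\varprojlim_{[p]}A(L')$. So the cokernel of $\wt A\to\ov A$ is torsion. The image is divisible and contains the torsion of $\ov A$, so the claim follows.

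Modulo torsion, $\wt A\to\ov A$ is a surjection of $\Q$-vector spaces with discrete $\Gamma_K$-action. Such modules are semisimple, so there is an equivariant section. The preimage in $\wt A$ of the image of this section maps isomorphically onto $\ov A$. Its image in $A(C)$ is a $\Gamma_K$-stable complement to $G(C)$.
\end{proof}

The condition in (2) holds if $k$ is algebraically closed, or if $B$ has $p$-rank zero. It fails for the curve $A_1$ of Example \ref{ex:two}. For that curve there is no equivariant projection from $A_1(C)$ onto its topologically $p$-torsion subgroup, although $u_{A_1}$ is defined on all of $A_1(K)$.

\end{document}
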